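\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Po}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of long-range localization]{A short proof of localization for long-range random operators on $\Z^d$ with H\"older continuous distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random operators on $\Z^d$ whose potentials have a H\"older continuous, possibly singular, distribution and whose hopping is bounded by $e^{-\g\log^{\rho}(1+\|x\|)}$ with $\rho>1$. Shi, Wen and Yan proved localization at large disorder for this model by multi-scale analysis. We give a short self-contained proof of both their Green's function estimate and their localization theorem. It combines a fractional moment bound at fixed energy with one observation: if two independent cubes are bad at a common energy, then one of them is bad at a root of a polynomial determined by the other. The eigenfunctions are shown to decay like $e^{-\kappa\log^{\rho}(1+\|x\|)}$ for every $\kappa<\g$.
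\end{abstract}

\maketitle

\section{Introduction}

Anderson \cite{And58} predicted that a strong random potential traps a quantum particle on a lattice. In arbitrary dimension there are two classical routes to a proof. The multi-scale analysis (MSA) of Fr\"ohlich-Spencer \cite{FS83}, developed further in \cite{FMSS85,DK89}, applies to all H\"older continuous distributions \cite{CKM87}, at the price of an induction on scales. The fractional moment method (FMM) of Aizenman-Molchanov \cite{AM93} is much shorter. It is usually completed by the Simon-Wolff criterion \cite{SW86}, which is designed for absolutely continuous distributions.

Localization is also known for many operators with long-range hopping, see \cite{Kle93,AM93,JM99,Shi21,JS26a,JS26b}. The model treated here is
\begin{align}\label{model}
(H_\omega\psi)(x)=\ep\sum_{y\in\Z^d}\phi(x-y)\psi(y)+V_\omega(x)\psi(x),\quad x\in\Z^d,
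\end{align}
where $\ep>0$, the real random variables $V_\omega(x)$ are i.i.d.\ with a H\"older continuous distribution $\mu$, and, for some $\g>0$ and $\rho>1$,
\begin{align}\label{hop}
\phi(-x)=\overline{\phi(x)},\qquad |\phi(x)|\le w(x):=e^{-\g\log^{\rho}(1+\|x\|)}.
\end{align}
We do not assume that $\mu$ has a density, bounded support or any moment. The hopping is a bounded operator, so $H_\omega$ is self-adjoint on the domain of $V_\omega$.

Motivated by the conjecture of Yeung-Oono \cite{YO87} that eigenfunctions inherit the decay of a slowly decaying hopping, Shi-Wen-Yan \cite{SWY24} proved that for small $\ep$ the operator \eqref{model} has pure point spectrum, with eigenfunctions decaying like $e^{-\kappa\log^\rho(1+\|x\|)}$ for some $\kappa<\g/10$. They use MSA, and they name the Simon-Wolff criterion as the obstacle to using the FMM for singular $\mu$. Recently Jiang-Shi \cite{JS26b} treated H\"older continuous distributions and a much wider class of power-law hoppings by a multi-scale Schur complement construction. Their theorem applies to \eqref{model}, and gives polynomial decay of the eigenfunctions.

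We prove the two main theorems of \cite{SWY24} without any multi-scale argument. The proof has three steps.
\begin{itemize}
\item[(1)] At a fixed energy, a cube is bad with small probability. This is a fractional moment bound, proved by removing one site at a time.
\item[(2)] The bad energies of a cube form a compact set $\{P\le0\}$, where $P$ is a polynomial whose degree is twice the volume. If two such sets meet, their leftmost common point is a root of one of the two polynomials. By independence, step (1) applies to the other cube at each of these roots. This controls all real energies at once.
\item[(3)] A single application of Poisson's identity turns step (2) into decay of the generalized eigenfunctions.
\end{itemize}

Steps (1) and (3) are adaptations of known arguments. The first goes back to \cite{AM93}, and the site-removal form we use underlies the self-avoiding walk bounds of \cite{Sch15} and, for long-range hopping, \cite{DMR24}. The third follows \cite{FMSS85,DK89}, as does \cite{SWY24}.

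The closest precedent for step (2) is due to Elgart-Tautenhahn-Veseli\'c \cite{ETV11}, who also derive a two-cube estimate from fractional moments; Chulaevsky \cite{Chu12} gave an abstract version. That argument bounds the Lebesgue measure of the bad energies, uses a derivative estimate to confine them near the eigenvalues of the cube, and then applies a two-cube Wegner estimate. A second reduction in \cite{Chu12} covers the bad energies by a controlled number of intervals, and needs a stronger hypothesis on the potential. Conditioning on one cube in order to freeze its eigenvalues is the device of \cite{DK89}, and polynomial descriptions of bad sets are familiar from Bourgain-Goldstein \cite{BG00}. Our contribution is to freeze the endpoints of the bad set itself. The measure bound, the derivative estimate and the Wegner estimate then become unnecessary. We are not aware of an earlier use of this shortcut.

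Notation is fixed in \S\ref{not} and the results are stated in \S\ref{main}. Steps (1) and (2) are carried out in \S\ref{fix} and \S\ref{elim}, and the two theorems are proved in \S\ref{pf1} and \S\ref{pf2}. The appendices contain short proofs of a convolution inequality and of Shnol's theorem, so that no result from the references is needed.

\section{The Notations}\label{not}

\begin{itemize}
\item We put $\|x\|=\max_i|x_i|$ and $B_L(x)=\{y\in\Z^d:\|y-x\|\le L\}$ for real $L>0$.
\item $\#\Lambda$ is the number of points of $\Lambda$, $\|\cdot\|_2$ is the operator norm, and $\{\delta_x\}$ is the standard basis of $\ell^2(\Z^d)$. Inner products are linear in the second argument.
\item For finite $\Lambda\subset\Z^d$, $H_\Lambda$ is the restriction of $H_\omega$ to $\ell^2(\Lambda)$. For real $E\notin\sigma(H_\Lambda)$, $\G^E_\Lambda(x,y)$ denotes the entries of $\G_\Lambda^E=(H_\Lambda-E)^{-1}$.
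\item We measure the Green's function by the weighted Hilbert-Schmidt norm
\begin{align*}
N_\Lambda(E)=\Big(\sum_{x,y\in\Lambda}\frac{|\G^E_\Lambda(x,y)|^2}{w(x-y)^2}\Big)^{1/2},
\end{align*}
with $N_\Lambda(E)=\infty$ for $E\in\sigma(H_\Lambda)$. Since $w\le 1$, for $E\notin\sigma(H_\Lambda)$ we have
\begin{align}\label{N}
\|\G_\Lambda^E\|_2\le N_\Lambda(E),\qquad |\G_\Lambda^E(x,y)|\le N_\Lambda(E)\,w(x-y).
\end{align}
\end{itemize}

\section{Main results}\label{main}

We use the same notion of a good cube and the same class of distributions as \cite{SWY24}.

\begin{defn}
Fix $\rho'>1$. A cube $B=B_L(x)$ is \emph{$(\kappa,E)$-good} if
\begin{align}
\label{g1}\dist(E,\sigma(H_B))&\ge e^{-\log^{\rho'}L},\\
\label{g2}|\G^E_B(x',x'')|&\le e^{-\kappa\log^\rho(1+\|x'-x''\|)}\quad\text{whenever }\|x'-x''\|\ge L^{4/5}.
\end{align}
If either condition fails, it is \emph{$(\kappa,E)$-bad}.
\end{defn}

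\begin{defn}
The distribution $\mu$ is \emph{H\"older continuous of order $\lambda>0$} if, for some $K<\infty$,
\begin{align}\label{holder}
\mu([a,b])\le K(b-a)^\lambda\quad\text{for all }a\le b.
\end{align}
\end{defn}

\begin{rem}
In \cite{SWY24} the bound is required, with a constant $\beta^{-1}$, only for $b-a\le\beta_0$. This is equivalent: take $K=\max\{\beta^{-1},\beta_0^{-\lambda}\}$. Note that \eqref{holder} excludes atoms and forces $\lambda\le1$.
\end{rem}

From now on we assume \eqref{hop} and \eqref{holder}. The Green's function estimate is the following.

\begin{thm}\label{thm1}
There is $\ep_0=\ep_0(d,\g,\rho,\lambda,K)>0$ with the following property. For all $\kappa\in(0,\g)$, $\rho'>1$ and $p>0$ there is $\underline L=\underline L(d,\g,\rho,\lambda,K,\kappa,\rho',p)$ such that, if $0<\ep<\ep_0$, $L\ge\underline L$ and $\|x-y\|>2L$, then
\begin{align*}
\Po\{\text{for some }E\in\R,\ B_L(x)\text{ and }B_L(y)\text{ are both }(\kappa,E)\text{-bad}\}\le L^{-2p}.
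\end{align*}
\end{thm}

The localization theorem holds with the same $\ep_0$.

\begin{thm}\label{thm2}
Let $0<\ep<\ep_0$. Almost surely, $H_\omega$ has pure point spectrum on $\R$, and for every eigenfunction $\psi$ and every $\kappa\in(0,\g)$,
\begin{align}\label{decay}
|\psi(y)|\le e^{-\kappa\log^\rho(1+\|y\|)}\quad\text{for all sufficiently large }\|y\|.
\end{align}
\end{thm}

\begin{rem}
These statements contain the two theorems of \cite[\S3]{SWY24}. There the Green's function estimate is stated for a rate $\kappa_\infty<\g/5$, for energies in a short interval, and along scales $L_{k+1}=[L_k^\alpha]$ with $\alpha>5/4$ and $L_0$ large. The decay \eqref{decay} is stated there for $\kappa=\kappa_\infty/(2\alpha^\rho)$.
\end{rem}

\section{The fixed energy estimate}\label{fix}

Since $\rho>1$, every positive power of $w$ decays faster than any polynomial. We also need the following elementary inequality, proved in Appendix \ref{appA}.

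\begin{lem}\label{conv}
For each $\tau>0$ there is $C_\tau=C_\tau(d,\g,\rho)$ such that
\begin{align*}
\sum_{u\in\Z^d}w(x-u)^\tau w(u-y)^\tau\le C_\tau\, w(x-y)^\tau\quad\text{for all }x,y\in\Z^d.
\end{align*}
\end{lem}

For the rest of the paper we set
\begin{align*}
s=\lambda/2\le 1/2,\qquad M=1+2K,\qquad \ep_0=(MC_s)^{-1/s},
\end{align*}
and assume $0<\ep<\ep_0$. By \eqref{holder}, for every $\xi\in\R$,
\begin{align}\label{apriori}
\int\frac{d\mu(v)}{|v-\xi|^s}=\int_0^\infty\mu\{v:|v-\xi|<r^{-1/s}\}\,dr\le1+\int_1^\infty 2Kr^{-2}\,dr=M.
\end{align}

\begin{lem}\label{fm}
Let $\Lambda\subset\Z^d$ be finite and $E\in\R$. Then $E\notin\sigma(H_\Lambda)$ almost surely, and
\begin{align}\label{fmb}
\Ex|\G^E_\Lambda(x,y)|^s\le M\,w(x-y)^s\quad\text{for all }x,y\in\Lambda.
\end{align}
Consequently, for every $t>0$,
\begin{align}\label{tail}
\Po\{N_\Lambda(E)\ge t\}\le M(\#\Lambda)^2\,t^{-s}.
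\end{align}
\end{lem}

\begin{proof}
We argue by induction on $\#\Lambda$, the empty set being trivial. Fix $x\in\Lambda$ and let $\Lambda'=\Lambda\setminus\{x\}$. By the induction hypothesis, $\G^E_{\Lambda'}$ exists almost surely. The Schur complement of $H_{\Lambda'}-E$ in $H_\Lambda-E$ is $V_\omega(x)-\xi$, where
\begin{align*}
\xi=E-\ep\phi(0)+\ep^2\sum_{u,v\in\Lambda'}\phi(x-u)\,\G^E_{\Lambda'}(u,v)\,\phi(v-x)\in\R.
\end{align*}
Both $\xi$ and $\G^E_{\Lambda'}$ are independent of $V_\omega(x)$. As $\mu$ has no atoms, $V_\omega(x)\ne\xi$ almost surely. Then $H_\Lambda-E$ is invertible, and block inversion gives, for $y\in\Lambda'$,
\begin{align*}
\G^E_\Lambda(x,x)=\frac1{V_\omega(x)-\xi},\qquad
\G^E_\Lambda(x,y)=\frac{-\ep}{V_\omega(x)-\xi}\sum_{u\in\Lambda'}\phi(x-u)\,\G^E_{\Lambda'}(u,y).
\end{align*}
Integrate first over $V_\omega(x)$, using \eqref{apriori}. For $y=x$ this gives \eqref{fmb}, because $w(0)=1$. For $y\neq x$, the inequality $|\sum a_u|^s\le\sum|a_u|^s$, the induction hypothesis and Lemma \ref{conv} give
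\begin{align*}
\Ex|\G^E_\Lambda(x,y)|^s\le M\ep^s\sum_{u\in\Lambda'}w(x-u)^s\,M\,w(u-y)^s\le (MC_s\ep^s)\,M\,w(x-y)^s.
\end{align*}
Since $MC_s\ep^s\le1$, the induction is complete.

Finally, $N_\Lambda(E)^s\le\sum_{x,y\in\Lambda}|\G^E_\Lambda(x,y)|^s\,w(x-y)^{-s}$. So $\Ex N_\Lambda(E)^s\le M(\#\Lambda)^2$, and \eqref{tail} is Markov's inequality.
\end{proof}

\section{Elimination of the energy}\label{elim}

The next lemma is the key step. Its only probabilistic inputs are \eqref{tail} and independence.

\begin{lem}\label{key}
Let $\Lambda_1,\Lambda_2\subset\Z^d$ be disjoint nonempty sets with at most $n$ points each. For every $t>0$,
\begin{align*}
\Po\{\text{for some }E\in\R,\ N_{\Lambda_1}(E)\ge t\text{ and }N_{\Lambda_2}(E)\ge t\}\le 4Mn^3\,t^{-s}.
\end{align*}
\end{lem}

\begin{proof}
For $i=1,2$ and $E\in\R$, let $A_i^E$ be the adjugate matrix of $H_{\Lambda_i}-E$, and put
\begin{align*}
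P_i(E)=t^2\det(H_{\Lambda_i}-E)^2-\sum_{x,y\in\Lambda_i}\frac{|A_i^E(x,y)|^2}{w(x-y)^2}.
\end{align*}
This is a real polynomial in $E$, of degree $2\#\Lambda_i\le 2n$ and with leading coefficient $t^2>0$. It depends only on the potential in $\Lambda_i$. Off $\sigma(H_{\Lambda_i})$, Cramer's rule gives $P_i(E)=\det(H_{\Lambda_i}-E)^2\,(t^2-N_{\Lambda_i}(E)^2)$. On $\sigma(H_{\Lambda_i})$ we have $P_i\le0$ and $N_{\Lambda_i}=\infty$. Hence
\begin{align*}
S_i:=\{E\in\R:N_{\Lambda_i}(E)\ge t\}=\{E\in\R:P_i(E)\le0\},
\end{align*}
and this set is compact.

Suppose $S_1\cap S_2\neq\emptyset$, and let $E_*$ be its smallest point. The numbers $P_1(E_*)$ and $P_2(E_*)$ cannot both be negative, since they would stay negative slightly to the left of $E_*$. So one of them is zero. Therefore\footnote{All three events are Borel. Each is the projection of a closed set of pairs (energy, potential on $\Lambda_1\cup\Lambda_2$), and so is $\sigma$-compact.}
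\begin{align*}
\{S_1\cap S_2\ne\emptyset\}\subset\{S_2\text{ contains a root of }P_1\}\cup\{S_1\text{ contains a root of }P_2\}.
\end{align*}

Condition on the potential in $\Lambda_1$. The real roots of $P_1$ are then at most $2n$ fixed energies, while the law of the potential in $\Lambda_2$ is unchanged. By \eqref{tail}, each root lies in $S_2$ with probability at most $Mn^2t^{-s}$. So the first event on the right has probability at most $2Mn^3t^{-s}$. The same bound holds for the second by symmetry.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $q=(3d+2p+1)/s$. As $\rho,\rho'>1$ and $\kappa<\g$, we can choose $\underline L\ge 4M\cdot3^{3d}$ so that, for $L\ge\underline L$,
\begin{align*}
q\log L\le\min\big\{\log^{\rho'}L,\ (\g-\kappa)\log^\rho(1+L^{4/5})\big\}.
\end{align*}
If an $L$-cube $B$ satisfies $N_B(E)<L^q$, then the two bounds in \eqref{N} give \eqref{g1} and \eqref{g2} respectively. Thus every $(\kappa,E)$-bad $L$-cube has $N_B(E)\ge L^q$.

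The cubes $B_L(x)$ and $B_L(y)$ are disjoint and have at most $(3L)^d$ points each. By Lemma \ref{key} with $t=L^q$, the probability in the theorem is at most
\begin{align*}
4M(3L)^{3d}L^{-3d-2p-1}\le L^{-2p}.
\end{align*}
This is the required bound.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{pf2}

By a \emph{generalized eigenfunction} we mean a nonzero $\psi:\Z^d\to\C$ that satisfies $|\psi(x)|\le C(1+\|x\|)^d$ for some $C$ and solves $H_\omega\psi=E\psi$ pointwise for some $E\in\R$. We use Shnol's theorem in the following form (cf.\ \cite{Han19}). Appendix \ref{appB} contains the standard proof, written so as to allow unbounded potentials.

\begin{lem}\label{shnol}
Fix $\omega$. If every generalized eigenfunction of $H_\omega$ belongs to $\ell^2(\Z^d)$, then $H_\omega$ has pure point spectrum.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $q=5d/s$. For $\|y\|\ge3$ put $L=\|y\|/3$. The cubes $B_L(0)$ and $B_L(y)$ are disjoint and have at most $\|y\|^d$ points each. For $t=\|y\|^q$ the bound in Lemma \ref{key} is $4M\|y\|^{-2d}$, which is summable in $y$. By the Borel-Cantelli lemma, almost surely, for all but finitely many $y$,
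\begin{align}\label{alt}
\min\big\{N_{B_L(0)}(E),\,N_{B_L(y)}(E)\big\}<\|y\|^q\quad\text{for all }E\in\R.
\end{align}
Fix such an $\omega$, a generalized eigenfunction $\psi$ with energy $E$, and $\kappa<\kappa'<\g$. Below, $C$ denotes constants that may depend on these data but not on $x$ or $y$.

Let $B$ be one of the two cubes, and suppose that $N_B(E)<\|y\|^q$. Restricting the equation $H_\omega\psi=E\psi$ to $B$ gives Poisson's identity
\begin{align*}
\psi(x)=-\ep\sum_{v\in B,\ u\notin B}\G^E_B(x,v)\,\phi(v-u)\,\psi(u),\quad x\in B.
\end{align*}
By \eqref{N} and Lemma \ref{conv},
\begin{align*}
|\psi(x)|\le C\|y\|^q\sum_{u\notin B}w(x-u)(1+\|u\|)^d.
\end{align*}
Now let $x$ be within distance $L/2$ of the center of $B$. For $u\notin B$, the vector $z=x-u$ satisfies $\|z\|\ge\|y\|/6$, and so $\|u\|\le\|x\|+\|z\|\le8\|z\|$. Hence, for large $\|y\|$,
\begin{align}\label{small}
|\psi(x)|\le C\sum_{\|z\|\ge\|y\|/6}\|z\|^{q+d}w(z)\le Ce^{-\kappa'\log^\rho(1+\|y\|/6)}\le e^{-\kappa\log^\rho(1+\|y\|)}.
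\end{align}
The second inequality uses the summability of $\|z\|^{q+d}w(z)^{1-\kappa'/\g}$. The third uses $\log(1+r/6)/\log(1+r)\to1$ as $r\to\infty$.

Choose $x_0$ with $\psi(x_0)\ne0$. For large $\|y\|$ we have $\|x_0\|\le L/2$, and \eqref{small} is false at $x=x_0$. So $N_{B_L(0)}(E)\ge\|y\|^q$, and \eqref{alt} forces $N_{B_L(y)}(E)<\|y\|^q$. Then \eqref{small} holds at $x=y$, which is \eqref{decay}.

Thus every generalized eigenfunction, and in particular every eigenfunction, satisfies \eqref{decay} and belongs to $\ell^2(\Z^d)$. By Lemma \ref{shnol}, the spectrum is pure point.
\end{proof}

\appendix

\section{}\label{appA}

\begin{proof}[Proof of Lemma \ref{conv}]
The function $f(r)=\log^\rho(1+r)$ is increasing and Lipschitz on $[0,\infty)$. Choose $r_0$ so that $f$ is concave on $[r_0,\infty)$ and $f(2a)\le\frac32f(a)$ for $a\ge r_0$. We claim that, for some $c=c(\rho)\ge 0$,
\begin{align*}
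f(a+b)-f(b)\le\tfrac12f(a)+c\quad\text{for }0\le a\le b.
\end{align*}
For $a<r_0$ this follows from the Lipschitz bound. For $a\ge r_0$, concavity bounds the left side by $f(2a)-f(a)\le\frac12f(a)$.

Let $a$ and $b$ be the smaller and the larger of $\|x-u\|$ and $\|u-y\|$. Since $\|x-y\|\le a+b$, the claim gives
\begin{align*}
w(x-u)\,w(u-y)\le e^{\g c}\,w(x-y)\max\{w(x-u),w(u-y)\}^{1/2}.
\end{align*}
Raising this to the power $\tau$ and summing over $u$ proves the lemma, with $C_\tau=2e^{\tau\g c}\sum_uw(u)^{\tau/2}$.
\end{proof}

\section{}\label{appB}

\begin{proof}[Proof of Lemma \ref{shnol}]
Write $H=H_\omega$ and $m(x)=(1+\|x\|)^d$. For Borel sets $S\subset\R$ define
\begin{align*}
\nu_{x,y}(S)=\langle\delta_x,\mathbf 1_S(H)\delta_y\rangle,\qquad \nu=\sum_{x\in\Z^d} m(x)^{-2}\nu_{x,x}.
\end{align*}
Then $\nu$ is a finite measure, and $\nu(S)=0$ only if $\mathbf 1_S(H)=0$. By the Cauchy-Schwarz inequality, $|\nu_{x,y}(S)|\le m(x)m(y)\nu(S)$. So the densities $\psi_{y,E}(x)=\frac{d\nu_{x,y}}{d\nu}(E)$ exist, and for $\nu$-a.e.\ $E$ they satisfy
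\begin{align*}
|\psi_{y,E}(x)|\le m(x)m(y),\qquad \sum_y m(y)^{-2}\psi_{y,E}(y)=1.
\end{align*}
For bounded $S$, the vector $\mathbf 1_S(H)\delta_y$ lies in the domain of $H$. Computing $H\mathbf 1_S(H)\delta_y$ at $x$, once from \eqref{model} with Fubini's theorem and once by the spectral theorem, we get
\begin{align*}
\int_S(H\psi_{y,E})(x)\,d\nu(E)=\int_SE\,\psi_{y,E}(x)\,d\nu(E).
\end{align*}
Hence, for $\nu$-a.e.\ $E$, every $\psi_{y,E}$ solves $H\psi=E\psi$ pointwise, and at least one of them is nonzero. By hypothesis this solution is in $\ell^2(\Z^d)$. The equation then puts $V_\omega\psi$ in $\ell^2(\Z^d)$ too, so $E$ is an eigenvalue of $H$. Thus $\nu$ is carried by the countable set of eigenvalues, and the spectrum is pure point.
\end{proof}

\begin{thebibliography}{FMSS85}

\bibitem[AM93]{AM93} M. Aizenman and S. Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. \emph{Comm. Math. Phys.}, 157:245--278, 1993.

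\bibitem[And58]{And58} P. W. Anderson. Absence of diffusion in certain random lattices. \emph{Phys. Rev.}, 109:1492--1505, 1958.

\bibitem[BG00]{BG00} J. Bourgain and M. Goldstein. On nonperturbative localization with quasi-periodic potential. \emph{Ann. of Math.}, 152:835--879, 2000.

\bibitem[Chu12]{Chu12} V. Chulaevsky. From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs. arXiv:1205.5763, 2012.

\bibitem[CKM87]{CKM87} R. Carmona, A. Klein, and F. Martinelli. Anderson localization for Bernoulli and other singular potentials. \emph{Comm. Math. Phys.}, 108:41--66, 1987.

\bibitem[DK89]{DK89} H. von Dreifus and A. Klein. A new proof of localization in the Anderson tight binding model. \emph{Comm. Math. Phys.}, 124:285--299, 1989.

\bibitem[DMR24]{DMR24} M. Disertori, R. Maturana Escobar, and C. Rojas-Molina. Decay of the Green's function of the fractional Anderson model and connection to a long-range SAW. \emph{J. Stat. Phys.}, 191, 2024.

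\bibitem[ETV11]{ETV11} A. Elgart, M. Tautenhahn, and I. Veseli\'c. Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method. \emph{Ann. Henri Poincar\'e}, 12:1571--1599, 2011.

\bibitem[FMSS85]{FMSS85} J. Fr\"ohlich, F. Martinelli, E. Scoppola, and T. Spencer. Constructive proof of localization in the Anderson tight binding model. \emph{Comm. Math. Phys.}, 101:21--46, 1985.

\bibitem[FS83]{FS83} J. Fr\"ohlich and T. Spencer. Absence of diffusion in the Anderson tight binding model for large disorder or low energy. \emph{Comm. Math. Phys.}, 88:151--184, 1983.

\bibitem[Han19]{Han19} R. Han. Shnol's theorem and the spectrum of long range operators. \emph{Proc. Amer. Math. Soc.}, 147:2887--2897, 2019.

\bibitem[JM99]{JM99} V. Jak\v{s}i\'c and S. Molchanov. Localization for one dimensional long range random Hamiltonians. \emph{Rev. Math. Phys.}, 11:103--135, 1999.

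\bibitem[JS26a]{JS26a} H. Jiang and Y. Shi. All-disorder localization for the one-dimensional Anderson model with power-law hopping. arXiv:2611.02724, 2026.

\bibitem[JS26b]{JS26b} H. Jiang and Y. Shi. Localization for Anderson models with power-law hopping at non-subcritical decay exponents. arXiv:2612.05335, 2026.

\bibitem[Kle93]{Kle93} A. Klein. Localization in the Anderson model with long range hopping. \emph{Braz. J. Phys.}, 23:363--371, 1993.

\bibitem[Sch15]{Sch15} J. Schenker. How large is large? Estimating the critical disorder for the Anderson model. \emph{Lett. Math. Phys.}, 105:1--9, 2015.

\bibitem[Shi21]{Shi21} Y. Shi. A multi-scale analysis proof of the power-law localization for random operators on $\Z^d$. \emph{J. Differential Equations}, 297:201--225, 2021.

\bibitem[SW86]{SW86} B. Simon and T. Wolff. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. \emph{Comm. Pure Appl. Math.}, 39:75--90, 1986.

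\bibitem[SWY24]{SWY24} Y. Shi, L. Wen, and D. Yan. Localization for random operators on $\Z^d$ with the long-range hopping. arXiv:2412.17262, 2024.

\bibitem[YO87]{YO87} C. Yeung and Y. Oono. \emph{Europhys. Lett.}, 4(9):1061--1065, 1987.

\end{thebibliography}

\end{document}
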